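\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Mb}{\mathfrak M_b}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cp}{\mathrm{Cap}}

\begin{document}
\title[Nonlocal equations with measure data]{A direct approach to nonlinear nonlocal equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an operator of fractional $p$-Laplace type with a measurable kernel, where $0<s<1<p<N/s$. We give a short proof of Gkikas's existence theorems for $Lu+g(u)=\mu$ in a bounded domain. They cover subcritical $g$ with arbitrary bounded measures, and powers $g$ with measures absolutely continuous with respect to a Bessel capacity. The underlying bound by Wolff potentials is proved here from one test function and a linear recursion. No Harnack inequality, H\"older estimate, comparison principle or superharmonic function is needed. The same estimates solve the equation with a source term.
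\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $s\in(0,1)$, $p\in(1,N/s)$ and a bounded domain $\Omega\subset\R^N$. This note deals with the Dirichlet problems
\begin{equation}\tag{$P_\pm$}
\left\{\begin{aligned}
Lu\pm g(u)&=\mu&&\text{in }\Omega,\\
u&=0&&\text{in }\R^N\setminus\Omega.
\end{aligned}\right.
\end{equation}
The datum lies in the space $\Mb(\Omega)$ of finite signed Borel measures on $\Omega$, extended by zero. The function $g\in C(\R)$ is nondecreasing and $g(0)=0$. With $J(t)=|t|^{p-2}t$, the operator $L$ is given by the form
\[
\E(u,\phi)=\int_{\R^N}\int_{\R^N}J(u(x)-u(y))(\phi(x)-\phi(y))K(x,y)\dd x\dd y,
\]
where $K$ is measurable, symmetric, and $\Lambda_K^{-1}\le|x-y|^{N+sp}K(x,y)\le\Lambda_K$.

For the fractional Laplacian, $(P_+)$ was solved by Chen and V\'eron \cite{CV} through the Green kernel. For the $p$-Laplacian, absorption was treated by Bidaut-V\'eron, Nguyen and V\'eron \cite{BNV}, and power sources by Phuc and Verbitsky \cite{PV}. There the Green kernel is replaced by the estimates of Kilpel\"ainen and Mal\'y \cite{KM} in terms of Wolff potentials. The potentials relevant to $L$ are
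\[
W^R[\nu](x)=\int_0^R\left(\frac{\nu(B_t(x))}{t^{N-sp}}\right)^{\frac1{p-1}}\frac{\dd t}{t},\qquad\nu\ge0,\quad 0<R\le\infty.
\]

Gkikas \cite{G} extended this theory to $(P_\pm)$. His proof imports the local upper Wolff bound of Kim, Lee and Lee \cite{KLL}. He makes it global by means of the superharmonic functions of \cite{KKP} and comparison on a larger ball, and then passes through several layers of ordered approximations. The earlier proofs of the upper bound are themselves substantial. Kuusi, Mingione and Sire \cite{KMS}, for $p>2-s/N$, and Nguyen, Ok and Song \cite{NOS}, for all $p$, combine comparison estimates with the H\"older theory of $Lu=0$. The papers \cite{KLL,KLL2}, which are closest to our argument, adapt the iteration of \cite{KM}. They carry a separate tail term and use the weak Harnack inequality.

Our aim is a short proof of the existence theorems that includes a proof of the Wolff bound. Put
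\[
R=2\operatorname{diam}\Omega,\qquad q_0=\frac{N(p-1)}{N-s},\qquad q_1=\frac{N(p-1)}{N-sp},
\]
so that $p-1<q_0<q_1$. Let $T_k(t)=\max(-k,\min(t,k))$ and
\[
[u]_{h,q}=\left(\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^q}{|x-y|^{N+hq}}\dd x\dd y\right)^{1/q}.
\]
The space $W^{h,q}(\R^N)$ consists of the $u\in L^q(\R^N)$ with $[u]_{h,q}<\infty$, also when $q<1$. The closure of $C_0^\infty(\Omega)$ in $W^{s,p}(\R^N)$ is denoted by $W_0^{s,p}(\Omega)$. Constants $C$ depend only on $N,s,p,\Lambda_K$. Constants $c$ may also depend on $h,q,|\Omega|$.

\begin{definition}[\cite{G}]\label{def}
A function $u$ is a very weak solution of $(P_\pm)$ if

(i) $u=0$ a.e.\ outside $\Omega$, and $u\in W^{h,q}(\R^N)$ for all $0<h<s$, $0<q<q_0$;

(ii) $T_k(u)\in W_0^{s,p}(\Omega)$ for all $k>0$;

(iii) $g(u)\in L^1_{loc}(\Omega)$ and $\E(u,\phi)\pm\int_\Omega g(u)\phi\dd x=\int_\Omega\phi\dd\mu$ for all $\phi\in C_0^\infty(\Omega)$.
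\end{definition}

The main results are Theorems 1.2 and 1.3 of \cite{G}, with all their estimates.

\begin{theorem}\label{sub}
Suppose that
\begin{equation}\label{cond}
\Lambda_g:=\int_1^\infty(g(t)-g(-t))\,t^{-q_1-1}\dd t<\infty.
\end{equation}
For every $\mu\in\Mb(\Omega)$, problem $(P_+)$ has a very weak solution $u$ with
\begin{equation}\label{wolff}
-CW^R[\mu^-]\le u\le CW^R[\mu^+]\quad\text{a.e.\ in }\Omega.
\end{equation}
Moreover, with $M=|\mu|(\Omega)$, we have $\|g(u)\|_{L^1(\Omega)}\le M$ and
\begin{equation}\label{est}
\sup_{k>0}k^{p-1}|\{|u|>k\}|^{\frac{N-sp}N}\le CM,\qquad[u]_{h,q}\le cM^{\frac1{p-1}}
\end{equation}
for all $0<h<s$ and $0<q<q_0$.
\end{theorem}

The Bessel capacity in the next statement is recalled in Subsection \ref{secpower}.

\begin{theorem}\label{power}
Let $g(t)=|t|^{\kappa-1}t$ with $\kappa>p-1$. The conclusions of Theorem \ref{sub} hold for every $\mu\in\Mb(\Omega)$ that is absolutely continuous with respect to $\Cp_{sp,\frac\kappa{\kappa-p+1}}$.
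\end{theorem}

As a by-product we solve the source problem.

\begin{theorem}\label{source}
Consider $(P_-)$ with $\mu=\rho\tau$, where $\tau\in\Mb(\Omega)$ and $\rho>0$.

(a) Assume \eqref{cond}, and that $|g(t)|\le a|t|^\sigma$ for $|t|\le1$, with $\sigma>p-1$. There is $\rho_0>0$, depending only on $N,s,p,\Lambda_K,|\Omega|,\Lambda_g,a,\sigma$, such that a very weak solution exists whenever $|\tau|(\Omega)\le1$ and $\rho<\rho_0$. It satisfies \eqref{est} with $M=\rho$.

(b) Assume $g(t)=|t|^{\kappa-1}t$ with $\kappa>p-1$, $\tau\ge0$, and, for some $M_0>0$,
\begin{equation}\label{iter}
W^R[(W^R[\tau])^\kappa]\le M_0W^R[\tau]\quad\text{a.e.\ in }\Omega.
\end{equation}
For all small $\rho$ there is a very weak solution with $0\le u\le CW^R[\rho\tau]$ a.e.\ in $\Omega$.
\end{theorem}

Part (a) is \cite[Theorem 1.4]{G}. The condition is printed there as $\sigma>1$, but its proof assumes $\sigma>p-1$. Part (b) is the existence statement and upper bound of \cite[Proposition 1.5]{G}. We do not reprove the lower bound in that proposition, which comes from \cite{KMS}, or the characterization of \eqref{iter} in \cite[Theorem 1.6]{G}. Neither plays a role in Theorems \ref{sub}--\ref{source}.

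The simplification has three sources.
\begin{enumerate}
\item We measure $(u-l)_+$ by a single weighted integral over $\R^N$, with the same exponent near and far. This integral is exactly the error term of the energy inequality, so there is no separate tail.
\item The levels $l$ are given by an explicit linear recursion, which can start at an arbitrarily large radius. This yields the global bound for signed data directly.
\item The approximate solutions already satisfy \eqref{wolff} with the limit measure on the right. One approximating sequence therefore suffices for both main theorems.
\end{enumerate}

Several ingredients are borrowed. Raising the level on shrinking balls, and the test function used for it, are due to \cite{KM}; see \cite{KMS,KLL} for nonlocal versions. Gaining integrability by integrating the kernel outside a small level set is an idea of Savin and Valdinoci \cite{SV}. The optimization over truncations in Lemma \ref{apriori} follows \cite{B6}, and the $L^1$ contraction follows \cite{BS}. Besides textbook facts, we quote only two results on Bessel potentials. They do not involve $L$ and are used only for Theorem \ref{power}.

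\medskip
\noindent\textbf{Organization of the paper.} Section \ref{secvery} contains the estimates for $Lu=F$. Theorems \ref{sub} and \ref{power} are proved in Section \ref{secabs}, and Theorem \ref{source} in Section \ref{secsource}.

\section{Very weak solutions}\label{secvery}

Write $X=W_0^{s,p}(\Omega)$. We use the following standard facts (see \cite{DPV}). The space $X$ is reflexive, it embeds compactly in $L^p(\Omega)$, and $\|v\|_{Np/(N-sp)}\le C[v]_{s,p}$ on $X$. It is stable under composition with Lipschitz functions vanishing at $0$, and under multiplication by bounded Lipschitz functions.

\subsection{Weak solutions and a priori estimates}

For $F\in L^\infty(\Omega)$, the weak solution of $Lu=F$ is the unique $u\in X$ such that $\E(u,\phi)=\int_\Omega F\phi$ for all $\phi\in X$. It is the minimizer of the strictly convex coercive functional $\frac1p\E(v,v)-\int_\Omega Fv$. Set $\Delta_zu=u(\cdot+z)-u$, so that
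\begin{equation}\label{transl}
[u]_{h,q}^q=\int_{\R^N}\|\Delta_zu\|_q^q\,|z|^{-N-hq}\dd z.
\end{equation}

\begin{lemma}\label{apriori}
Let $u$ be the weak solution of $Lu=F$, where $\|F\|_1\le M$. Then
\begin{gather}
[T_k(u)]_{s,p}^p\le\Lambda_KMk,\qquad|\{|u|>k\}|\le CM^{\frac N{N-sp}}k^{-q_1}\qquad(k>0),\label{trunc}\\
\|u\|_q\le cM^{\frac1{p-1}}\qquad(0<q<q_1),\label{lq}\\
\|\Delta_zu\|_q\le cM^{\frac1{p-1}}\min(|z|,1)^s\qquad(0<q<q_0,\ z\in\R^N).\label{nik}
\end{gather}
In particular, $u$ satisfies \eqref{est}.
\end{lemma}

\begin{proof}
By homogeneity, let $M=1$. Testing with $T_k(u)$ gives the first bound in \eqref{trunc}, because $J(a-b)(T_ka-T_kb)\ge|T_ka-T_kb|^p$. The Sobolev and Chebyshev inequalities for $T_k(u)$ give the second. Since $u$ vanishes outside $\Omega$, \eqref{lq} follows.

For $v\in X$, average the inequality $\|\Delta_zv\|_p^p\le2^p(\|\Delta_yv\|_p^p+\|\Delta_{z-y}v\|_p^p)$ over $|y|<|z|$. By \eqref{transl}, this gives $\|\Delta_zv\|_p\le C|z|^s[v]_{s,p}$. Hence, for all $t,k>0$,
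\[
|\{|\Delta_zu|>t\}|\le2|\{|u|>k\}|+t^{-p}\|\Delta_zT_k(u)\|_p^p\le Ck^{-q_1}+Ck\,(|z|^s/t)^p.
\]
The choice $k=(t/|z|^s)^{\frac{N-sp}{N-s}}$ bounds the right side by $C(|z|^s/t)^{q_0}$. As $\Delta_zu$ vanishes outside a set of measure at most $2|\Omega|$, we get $\|\Delta_zu\|_q\le c|z|^s$ for $q<q_0$. Together with \eqref{lq}, this is \eqref{nik}. Finally, insert \eqref{nik} in \eqref{transl} to bound $[u]_{h,q}$.
\end{proof}

\subsection{The pointwise estimate}

In this subsection $u$ is the weak solution of $Lu=F$, and $0\le f\in L^1(\R^N)$ satisfies
\begin{equation}\label{Ff}
F\le f\quad\text{a.e.\ on }\{u>0\}.
\end{equation}
Fix a point $x_0$, write $B_r=B_r(x_0)$, and put
\[
\varepsilon=\frac{s(p-1)}N,\qquad\gamma=(p-1)(1+\varepsilon),\qquad\omega_r(x)=\frac{r^{sp}}{\max(r,|x-x_0|)^{N+sp}}.
\]
For $r>0$ and $l\ge0$ define
\[
A(r,l)=\left(\int_{\R^N}(u-l)_+^\gamma\,\omega_r\dd x\right)^{\frac1\gamma},\qquad
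m(r)=\left(r^{sp-N}\int_{B_{2r}}f\dd x\right)^{\frac1{p-1}}.
\]
Since $\gamma<(p-1)(1+sp/N)<q_1$, we have $u\in L^\gamma(\R^N)$ by \eqref{lq}.

\begin{lemma}\label{step}
There are $\lambda>0$ and $\theta\in(0,1)$, depending only on $N,s,p,\Lambda_K$, such that for all $r,d>0$ and $l\ge0$,
\[
A(r,l)\le d\ \text{ and }\ m(r)\le d\quad\Longrightarrow\quad A(r/2,\,l+\lambda d)\le\theta d.
\]
\end{lemma}

\begin{proof}
Change variables by $x\mapsto x_0+rx$. Divide $u$ and $l$ by $d$, multiply $K$ by $r^{N+sp}$, and multiply $F$ and $f$ by $d^{1-p}r^{sp}$. This preserves $\Lambda_K$ and the equation, on a rescaled domain. So we may assume $x_0=0$ and $r=d=1$. Then $v=1+(u-l)_+$ satisfies
\begin{equation}\label{norm}
\int_{\R^N}v^\gamma\omega_1\dd x\le C,\qquad\int_{B_2}f\dd x\le1.
\end{equation}

\emph{Step 1: the energy inequality.} Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Let $\phi=\eta^p(1-v^{-\varepsilon})\in X$. Then $0\le\phi\le1$, and $\phi$ vanishes outside $B_2\cap\{u>l\}$. By symmetry, \eqref{Ff} and \eqref{norm},
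\begin{equation}\label{test}
2\iint_{\{u(x)>u(y)\}}(u(x)-u(y))^{p-1}(\phi(x)-\phi(y))K\dd x\dd y=\E(u,\phi)\le1.
\end{equation}
Take a pair with $u(x)>u(y)$ and let $D=v(x)-v(y)\ge0$. Either $u(x)-u(y)=D$, or else $\phi(y)=0$ and $u(x)-u(y)\ge D$. So \eqref{test} remains an upper bound when $(u(x)-u(y))^{p-1}$ is replaced by $D^{p-1}$. With $\bar\eta=\max(\eta(x),\eta(y))$,
\begin{align*}
\phi(x)-\phi(y)&\ge\bar\eta^p\big(v(y)^{-\varepsilon}-v(x)^{-\varepsilon}\big)-\big(\bar\eta^p-\eta(x)^p\big)\\
&\ge\varepsilon\bar\eta^pv(x)^{-1-\varepsilon}D-p\bar\eta^{p-1}|\eta(x)-\eta(y)|.
\end{align*}
Since $\gamma=(1+\varepsilon)(p-1)$, Young's inequality gives
\[
D^{p-1}(\phi(x)-\phi(y))\ge\frac\varepsilon2\,v(x)^{-1-\varepsilon}(\bar\eta D)^p-Cv(x)^\gamma|\eta(x)-\eta(y)|^p.
\]
Next,
\[
\int_{\R^N}|\eta(x)-\eta(y)|^pK(x,y)\dd y\le C\omega_1(x).
\]
For $|x|\le4$ this holds because $\eta$ is bounded and Lipschitz and $s<1$. For $|x|>4$ it holds because only $y\in B_2$ contribute. The error term is thus bounded by \eqref{norm}, and \eqref{test} yields
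\begin{equation}\label{cacc}
\int_{B_1}v(x)^{-1-\varepsilon}\int_{\R^N}\frac{(v(x)-v(y))_+^p}{|x-y|^{N+sp}}\dd y\dd x\le C.
\end{equation}

\emph{Step 2: a gain of integrability.} By \eqref{norm} and Chebyshev's inequality there is $C_1$ such that, for every $t>0$,
\[
|\{y\in B_2:v(y)>t/2\}|\le\tfrac12|B_\delta|,\qquad\text{where }\delta=C_1t^{-\gamma/N}.
\]
Let $x\in B_1$ and suppose $t=v(x)\ge C_1^{N/\gamma}$. Then $\delta\le1$, so $B_\delta(x)\subset B_2$, and $v\le t/2$ on at least half of $B_\delta(x)$. The inner integral in \eqref{cacc} is therefore at least
\[
\tfrac12|B_\delta|\,(t/2)^p\,\delta^{-N-sp}=C^{-1}v(x)^{p+\gamma sp/N}.
\]
At the other points of $B_1$ we have $v\le C$. Now $\gamma sp/N=p\varepsilon(1+\varepsilon)$, so $p-1-\varepsilon+\gamma sp/N=\gamma+p\varepsilon^2$. Hence
\begin{equation}\label{gain}
\int_{B_1}v^{\gamma+p\varepsilon^2}\dd x\le C.
\end{equation}

\emph{Step 3: halving the radius.} Outside $B_1$ we have $\omega_{1/2}=2^{-sp}\omega_1$. Inside $B_1$ we have $\omega_{1/2}\le2^N$ and $(u-l-\lambda)_+^\gamma\le\lambda^{-p\varepsilon^2}v^{\gamma+p\varepsilon^2}$. By \eqref{gain} and $A(1,l)\le1$,
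\[
A(1/2,\,l+\lambda)^\gamma\le2^{-sp}+C\lambda^{-p\varepsilon^2}.
\]
Fix $\lambda$ so large that the right side is less than $1$, and call that value $\theta^\gamma$.
\end{proof}

\begin{proposition}\label{point}
Under \eqref{Ff}, we have $u\le CW^\infty[f]$ a.e.
\end{proposition}

\begin{proof}
We may assume $u_+\not\equiv0$. Let $x_0$ be a Lebesgue point of $u$ with $W^\infty[f](x_0)<\infty$, and let $r_0>0$. Put $r_j=2^{-j}r_0$, $l_0=0$, $d_0=A(r_0,0)+m(r_0)>0$ and
\[
l_{j+1}=l_j+\lambda d_j,\qquad d_{j+1}=\theta d_j+m(r_{j+1}).
\]
Lemma \ref{step} shows by induction that $A(r_j,l_j)\le d_j$ for all $j$. Each $m(r_j)$ is at most $C$ times the part of the integral $W^\infty[f](x_0)$ taken over $(2r_j,4r_j)$. Summing the recursion, we find
\[
l_\infty:=\lambda\sum_{j\ge0}d_j=\frac\lambda{1-\theta}\Big(A(r_0,0)+\sum_{j\ge0}m(r_j)\Big)\le CA(r_0,0)+CW^\infty[f](x_0).
\]
In particular $d_j\to0$, and so
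\[
r_j^{-N}\int_{B_{r_j}}(u-l_\infty)_+^\gamma\dd x\le A(r_j,l_j)^\gamma\longrightarrow0.
\]
At a Lebesgue point this forces $u(x_0)\le l_\infty$. Finally, $A(r_0,0)^\gamma\le r_0^{-N}\|u\|_\gamma^\gamma\to0$ as $r_0\to\infty$.
\end{proof}

\subsection{Approximation and compactness}

For $\nu\in\Mb(\Omega)$ define the bounded functions
\[
\nu_n(x)=\nu(B_{1/n}(x))/|B_{1/n}|,\qquad x\in\R^N.
\]
The map $\nu\mapsto\nu_n$ is linear and preserves order. Also $\|\nu_n\|_1\le|\nu|(\Omega)$, and $\int\phi\nu_n\dd x\to\int\phi\dd\nu$ for $\phi\in C_0^\infty(\Omega)$.

\begin{lemma}\label{moll}
If $\nu\ge0$, then $W^\infty[\nu_n]\le CW^\infty[\nu]$, and $W^\infty[\nu]\le CW^R[\nu]$ in $\Omega$.
\end{lemma}

\begin{proof}
With $\delta=1/n$, Fubini's theorem gives
\[
\int_{B_t(x)}\nu_n\dd y\le\min\big(1,(t/\delta)^N\big)\,\nu(B_{t+\delta}(x)).
\]
So the range $t<\delta$ contributes at most $C(\delta^{sp-N}\nu(B_{2\delta}(x)))^{1/(p-1)}\le CW^\infty[\nu](x)$ to $W^\infty[\nu_n](x)$. In the range $t>\delta$, use $t+\delta<2t$. For the second claim, note that $\nu(B_t(x))=\nu(\Omega)$ when $x\in\Omega$ and $t>R/2$. Hence the integral over $(R,\infty)$ is a constant multiple of the one over $(R/2,R)$.
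\end{proof}

\begin{proposition}\label{compact}
Let $u_n$ be the weak solution of $Lu_n=F_n$, where $\|F_n\|_1\le M$. A subsequence converges a.e.\ to a function $u$ that satisfies \eqref{est} and (i), (ii) of Definition \ref{def}. Along it, $\E(u_n,\phi)\to\E(u,\phi)$ for every $\phi\in C_0^\infty(\Omega)$.
\end{proposition}

\begin{proof}
By \eqref{trunc}, the sequence $T_k(u_n)$ is bounded in $X$ for each $k$. Choose a diagonal subsequence along which it converges a.e.\ for every integer $k$. Then $u_n\to u$ a.e., with values in $[-\infty,\infty]$. Weak compactness gives (ii). By Fatou's lemma, $u$ inherits the estimates of Lemma \ref{apriori}. So it is finite a.e.\ and satisfies (i) and \eqref{est}.

Now write
\[
\E(u_n,\phi)=\int_{\R^N}\left(\int_{\R^N}J(\Delta_zu_n(x))\,\Delta_z\phi(x)\,K(x+z,x)\dd x\right)\dd z.
\]
For fixed $z$, \eqref{nik} with some $q\in(p-1,q_0)$ and Vitali's theorem give $J(\Delta_zu_n)\to J(\Delta_zu)$ in $L^1$. So the inner integral converges. By \eqref{nik} with $q=p-1$, it is bounded, uniformly in $n$, by a multiple of
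\[
\min(|z|,1)^{s(p-1)+1}|z|^{-N-sp}.
\]
This function is integrable because $s<1$, and dominated convergence applies. The same bound shows that $\E(u,\phi)$ converges absolutely.
\end{proof}

\section{Nonlocal equations with absorption nonlinearities}\label{secabs}

\subsection{The variational problem}

Let $g_n=T_n\circ g$ and $G_n(t)=\int_0^tg_n$. For $\mu\in\Mb(\Omega)$, let $u_n=u_n[\mu]$ be the minimizer on $X$ of the strictly convex, coercive and differentiable functional
\[
\frac1p\E(v,v)+\int_\Omega G_n(v)\dd x-\int_\Omega\mu_nv\dd x.
\]
It is the weak solution of $Lu_n=F_n$, where $F_n=\mu_n-g_n(u_n)\in L^\infty(\Omega)$.

\begin{lemma}\label{approx}
Each $u_n[\mu]$ satisfies \eqref{wolff}. For $\mu,\nu\in\Mb(\Omega)$,
\begin{equation}\label{contr}
\|g_n(u_n[\mu])-g_n(u_n[\nu])\|_1\le|\mu-\nu|(\Omega).
\end{equation}
In particular, $\|g_n(u_n)\|_1\le|\mu|(\Omega)$ and $\|F_n\|_1\le2|\mu|(\Omega)$.
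\end{lemma}

\begin{proof}
We have $F_n\le(\mu^+)_n$ on $\{u_n>0\}$ and $-F_n\le(\mu^-)_n$ on $\{-u_n>0\}$. Proposition \ref{point}, applied to $u_n$ and to $-u_n$, and Lemma \ref{moll} give \eqref{wolff}.

Let $\tilde u_n=u_n[\nu]$, and test both equations with $\phi=k^{-1}T_k(u_n-\tilde u_n)$. Since $J$ and $T_k$ are nondecreasing, $\E(u_n,\phi)-\E(\tilde u_n,\phi)\ge0$. Therefore
\[
\int_\Omega(g_n(u_n)-g_n(\tilde u_n))\,\phi\dd x\le\|\mu_n-\nu_n\|_1\le|\mu-\nu|(\Omega).
\]
Letting $k\downarrow0$ gives \eqref{contr}. For the last claim take $\nu=0$.
\end{proof}

\begin{proposition}\label{reduce}
If the sequence $g_n(u_n[\mu])$ is uniformly integrable on $\Omega$, then the conclusions of Theorem \ref{sub} hold for $\mu$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{compact} with $M=2|\mu|(\Omega)$. Along the subsequence, $g_n(u_n)\to g(u)$ a.e., and hence in $L^1(\Omega)$ by Vitali's theorem. We may thus pass to the limit in
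\[
\E(u_n,\phi)+\int_\Omega g_n(u_n)\phi\dd x=\int_\Omega\mu_n\phi\dd x,\qquad\phi\in C_0^\infty(\Omega),
\]
which gives (iii) of Definition \ref{def}. The bounds \eqref{wolff} and $\|g(u)\|_1\le|\mu|(\Omega)$ follow from Lemma \ref{approx}.
\end{proof}

\subsection{Subcritical nonlinearities}

\begin{proof}[\textbf{Proof of Theorem \ref{sub}}]
The function $\bar g(t)=g(t)-g(-t)$ is nondecreasing, and $|g(t)|\le\bar g(|t|)$. If $v$ satisfies \eqref{trunc} and $k\ge1$, then
\begin{equation}\label{layer}
\begin{aligned}
\int_{\{|v|>k\}}|g(v)|\dd x&\le\sum_{j\ge0}\bar g(2^{j+1}k)\,|\{|v|>2^jk\}|\\
&\le CM^{\frac N{N-sp}}\int_k^\infty\bar g(t)\,t^{-q_1-1}\dd t.
\end{aligned}
\end{equation}
Apply this to $v=u_n$ with $M=2|\mu|(\Omega)$. For every measurable $E\subset\Omega$,
\[
\int_E|g_n(u_n)|\dd x\le\bar g(k)|E|+CM^{\frac N{N-sp}}\int_k^\infty\bar g(t)\,t^{-q_1-1}\dd t.
\]
By \eqref{cond}, the last term tends to $0$ as $k\to\infty$. So $g_n(u_n)$ is uniformly integrable, and Proposition \ref{reduce} applies.
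\end{proof}

\subsection{Power nonlinearities: Proof of Theorem \ref{power}}\label{secpower}

Let $\mathbf G_\alpha$ be the Bessel kernel of order $\alpha>0$. For $\beta>1$,
\[
\Cp_{\alpha,\beta}(E)=\inf\{\|f\|_\beta^\beta:\ f\ge0,\ \mathbf G_\alpha*f\ge1\text{ on }E\}.
\]
A measure $\mu$ is absolutely continuous with respect to this capacity if $|\mu|$ vanishes on Borel sets of zero capacity. We need two known facts, which are also used in \cite{BNV,G}.

\smallskip
(A) \cite{BP}, \cite[Theorem 2.5]{BNV}. Let $0\le\mu\in\Mb(\Omega)$ be absolutely continuous with respect to $\Cp_{\alpha,\beta}$. Then $\mu$ is the limit of a nondecreasing sequence of nonnegative measures $\nu$ on $\Omega$ with $\mathbf G_\alpha*\nu\in L^{\beta'}(\R^N)$. By monotonicity, the convergence holds in total variation.

(B) \cite[Theorem 2.3]{BNV}. If $\kappa>p-1$, $\nu\ge0$ and $\mathbf G_{sp}*\nu\in L^{\kappa/(p-1)}(\R^N)$, then $W^R[\nu]\in L^\kappa(\R^N)$.

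\begin{proof}[\textbf{Proof of Theorem \ref{power}}]
Let $\delta>0$. Apply (A) to $\mu^+$ and $\mu^-$ with $\alpha=sp$ and $\beta=\frac\kappa{\kappa-p+1}$, so that $\beta'=\frac\kappa{p-1}$, and then apply (B). We obtain $\nu=\nu^+-\nu^-$ with
\[
0\le\nu^\pm\le\mu^\pm,\qquad|\mu-\nu|(\Omega)<\delta,\qquad W^R[\nu^\pm]\in L^\kappa(\Omega).
\]
By Lemma \ref{approx}, for all $n$,
\[
|g_n(u_n[\nu])|\le\Phi:=\big(CW^R[\nu^+]+CW^R[\nu^-]\big)^\kappa\in L^1(\Omega).
\]
By \eqref{contr}, it follows that $\int_E|g_n(u_n[\mu])|\le\int_E\Phi+\delta$ for all $n$ and all measurable $E\subset\Omega$. As $\delta$ is arbitrary, $g_n(u_n[\mu])$ is uniformly integrable, and Proposition \ref{reduce} applies.
\end{proof}

\section{Nonlocal equations with source nonlinearities}\label{secsource}

Denote the weak solution of $Lu=F$ by $S(F)$, and keep $g_n=T_n\circ g$.

\begin{lemma}\label{fixed}
Fix $n$. Let $\mathcal O\subset L^1(\Omega)$ be nonempty, closed, convex and bounded in $L^\infty(\Omega)$. If $f\mapsto g_n(S(f+\rho\tau_n))$ maps $\mathcal O$ into itself, then there is a weak solution $u_n$ of $Lu_n=g_n(u_n)+\rho\tau_n$ with $g_n(u_n)\in\mathcal O$.
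\end{lemma}

\begin{proof}
Let $f_j\in\mathcal O$ and $v_j=S(f_j+\rho\tau_n)$. Testing with $v_j$ shows that this sequence is bounded in $X$. Along the subsequence given by Proposition \ref{compact}, $v_j\to v\in X$ a.e., and so $g_n(v_j)\to g_n(v)$ in $L^1$. Thus the map has relatively compact range. If moreover $f_j\to f$ in $L^1$, the same proposition and the density of $C_0^\infty(\Omega)$ in $X$ give $v=S(f+\rho\tau_n)$. So the map is continuous, and Schauder's theorem provides a fixed point.
\end{proof}

\subsection{Subcritical nonlinearities}

\begin{proof}[\textbf{Proof of Theorem \ref{source}(a)}]
Take $\mathcal O=\{f:|f|\le n,\ \|f\|_1\le\rho\}$ and fix $q$ with $p-1<q<\min(\sigma,q_1)$. For $f\in\mathcal O$, Lemma \ref{apriori} applies to $v=S(f+\rho\tau_n)$ with $M=2\rho$. By \eqref{lq}, and \eqref{layer} with $k=1$,
\[
\|g(v)\|_1\le a\|v\|_q^q+\int_{\{|v|>1\}}|g(v)|\dd x\le ca\rho^{\frac q{p-1}}+C\Lambda_g\rho^{\frac N{N-sp}}.
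\]
Both exponents of $\rho$ exceed $1$, so the right side is at most $\rho$ once $\rho<\rho_0$. Lemma \ref{fixed} then gives $u_n$ with $\|g_n(u_n)\|_1\le\rho$. By \eqref{layer}, the sequence $g_n(u_n)$ is uniformly integrable. Proposition \ref{compact} and Vitali's theorem yield the solution and \eqref{est}.
\end{proof}

\subsection{Power nonlinearities}

\begin{proof}[\textbf{Proof of Theorem \ref{source}(b)}]
Let $w=bW^R[\rho\tau]$ in $\Omega$ and $w=0$ elsewhere, with $b>0$ to be chosen. For a.e.\ $x$ we have $\tau(B_t(x))=O(t^N)$, and thus $W^R[\tau](x)<\infty$. By \eqref{iter}, $W^R[w^\kappa]$ is then finite at some point of $\Omega$, and so $w^\kappa\in L^1(\Omega)$.

Take $\mathcal O=\{f:0\le f\le\min(n,w^\kappa)\}$. For $f\in\mathcal O$, let $v=S(f+\rho\tau_n)$. Proposition \ref{point}, applied to $-v$ with majorant $0$, gives $v\ge0$. Applied to $v$, and combined with Lemma \ref{moll} and \eqref{iter}, it gives
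\[
v\le C_2\big(W^R[w^\kappa]+W^R[\rho\tau]\big)\le C_2\Big(b^{\frac\kappa{p-1}}M_0\,\rho^{\frac{\kappa-p+1}{(p-1)^2}}+1\Big)W^R[\rho\tau]
\]
a.e.\ in $\Omega$. Choose $b=2C_2$. For small $\rho$, independently of $n$, we get $0\le v\le w$. Lemma \ref{fixed} now gives solutions $u_n$ with $0\le u_n\le w$ and $0\le g_n(u_n)\le w^\kappa$. Proposition \ref{compact} and dominated convergence complete the proof.
\end{proof}

\end{document}
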